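\documentclass[twoside,leqno,11pt]{article}

\usepackage{amsmath,amssymb,amsthm,bm}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bn}{{\bm n}}
\newcommand{\bv}{{\bm v}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\stisk}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{\Large Linear-time generation of specifiable combinatorial
structures\\ without asymptotic expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Bassino and Sportiello showed that structures counted by a positive linear
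recurrence and by a saddle-point integral can be sampled exactly, without
preprocessing, in linear average arithmetic complexity. Their main
application is a sampler of average bit complexity $\cO(n\ln n)$ for the
partitions of $n$ elements into $k$ blocks, and hence for minimal automata.

We give short proofs of these results. In the general theory, the midpoint
rule replaces the whole hierarchy of certified expansions. For partitions, we
give a three-step rejection algorithm, which rests on the fact that half of
the subsets of a non-empty set have odd size. Its analysis is one variance
computation, and is uniform in $k$.
\end{abstract}

\noindent {\it Keywords:} Exact sampling, Recursive method, Set partitions,
Minimal automata.

\section{Introduction}

We consider exact sampling from families $\cX_\bn$ of weighted combinatorial
structures, indexed by a vector $\bn\in\bbN^d$ of size parameters with sum
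$N$. Two techniques are classical. The \emph{recursive method} \cite{NW,FZV}
builds a structure step by step, and reads its branching probabilities from
large tables. The \emph{Boltzmann method} \cite{DFLS} needs no tables, but
typically rejects about $N^{d/2}$ samples before it hits the prescribed
parameters.

Bassino and Sportiello \cite{BS13} showed how to avoid both costs. Their
result has two parts.
\begin{itemize}
\item[(a)] If the generating functions obey a positive linear recurrence and
are given by saddle-point integrals, then all the branching decisions of the
recursive method can be made exactly with $\cO(N)$ arithmetic operations on
average, and with quasi-linear bit complexity.
\item[(b)] Partitions of $n$ elements into $k$ blocks, and minimal automata
with $n$ states, can be sampled uniformly with average bit complexity
$\cO(n\ln n)$.
\end{itemize}
Their proof builds a hierarchy of rigorous asymptotic expansions. It uses a
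formal inversion of the action, a calculus of complex discs,
sign-decompositions of Taylor series, and Newton iteration.

Partitions have since been treated twice more. In \cite{BS18} the same authors
use a `positive decomposition' of sum-constrained variables. This works when
$n/k$ is fixed, with a constant exponential in $n/k$ (see the account in
\cite{CR}). Carayol and Rotondo \cite{CR} cover all $(n,k)$ by sampling the
profile of block sizes, with separate algorithms for different regimes. Their
cost is $\cO(n\ln k)$ in a model with unit-cost real arithmetic and special
functions. Both works rescale a small acceptance probability by its maximum,
as in the probabilistic divide-and-conquer of Arratia and DeSalvo \cite{AD}.
For related work on context-free structures, see \cite{Spo,BD}.

Here we prove (a) and (b) from two independent observations.

For (b), we also rescale an acceptance probability, but we first mark an odd
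subset of each block. The number of markings is the same for all partitions,
and the unmarked elements are unconstrained. This is the combinatorial form of
$e^z-1=2e^{z/2}\sinh(z/2)$, an identity familiar from central factorial
numbers \cite{Rio}; we have not seen it used for sampling. It gives a single
algorithm for all $k$, whose coins are all rational (Theorem~\ref{thm.part}
and Corollary~\ref{cor.aut}).

For (a), we keep the lazy branching of \cite{BS13}, which is in the tradition
of \cite{KY,Dev,DZ}. A branching needs precision $\epsilon$ only with
probability $\cO(\epsilon)$, so a cost of about $\epsilon^{-1/2}$ for this
precision is affordable. The midpoint rule achieves this cost, uniformly in
the size (Theorem~\ref{thm.gen}). Quadrature of Cauchy integrals near a saddle
point is itself a standard numerical technique \cite{Bor}.

Bit complexity refers to a random-access machine with logarithmic costs and a
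source of fair bits. An \emph{elementary operation} is an addition, shift,
comparison or memory access on integers of $\cO(\ln n)$ bits, or a uniform
draw in $[b]=\{1,\ldots,b\}$ with $b=n^{\cO(1)}$. It costs $\cO(\ln n)$ on
average. One draw simulates a coin of rational bias $b'/b$.

\section{Two examples}
\label{sec.ex}

\subsection{Partitions into $k$ blocks}

Each partition of $[n]$ into $k$ blocks corresponds to $k!$ \emph{surjective}
words of $[k]^n$, that is, words using every letter. So it suffices to sample
such a word. We assume $k<n$, the case $k=n$ being trivial.

Take an integer $\nu\ge1$ and put $\mu=\nu/k$. Let $Y$ be a Poisson variable
of parameter $\mu$ conditioned to be odd, and define an acceptance rate $a$:
\[
\bbP(Y=y)=\frac{\mu^y}{y!\,\sinh\mu}\quad(y\text{ odd});
\qquad
a(r)=\frac{\nu^{r}/r!}{\nu^{\nu}/\nu!}\quad(r\ge0).
\]
Set $a(r)=0$ for $r<0$. For $r\ge0$, the rate $a(r)$ is the product of the
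factors $\nu/i$ over $\nu<i\le r$, or of the factors $i/\nu$ over $r<i\le\nu$.
All these factors are in $[0,1]$. The algorithm is the following.
\begin{enumerate}
\item Draw independent copies $Y_1,\ldots,Y_k$ of $Y$, and let
$R=n-\sum_iY_i$.
\item With probability $1-a(R)$, restart from step 1.
\item Write $Y_i$ copies of each letter $i$, and $R$ further independent
uniform letters. Return a uniform shuffle of these $n$ letters.
\end{enumerate}

\begin{theorem}
\label{thm.part}
For every $\nu\ge1$, the output is a uniform surjective word. With $\nu$ chosen
as below, the average bit complexity, including this choice, is $\cO(n\ln n)$
uniformly in $k$.
\end{theorem}

\begin{proof}
\emph{Exactness.} Mark the letters that come from the $Y_i$'s. Consider a
marked word with an odd number $y_i$ of marked copies of each letter $i$, and
with $r$ unmarked letters. One round produces it with probability
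\[
\prod_{i=1}^k\frac{\mu^{y_i}}{y_i!\,\sinh\mu}\cdot a(r)\cdot k^{-r}\cdot
\frac{r!\,\prod_i y_i!}{n!}
=\frac{\mu^n\,\nu!}{\nu^\nu\,n!\,(\sinh\mu)^k},
\]
which does not depend on the marked word. A set of size $m\ge1$ has $2^{m-1}$
odd subsets. So every surjective word has exactly $2^{n-k}$ markings, and the
other words have none.

\smallskip
\emph{Acceptance.} The factor of index $i$ in $a(r)$ is at least
$1-|i-\nu|/\nu$. Summing these defects gives
\be
\label{eq.a}
a(\nu+t)\ \ge\ 1-\frac{t(t+1)}{2\nu}
\ee
for all integers $t\ge-\nu$. The bound also holds for $t<-\nu$, where its
right side is at most $0$. Next, $\bbE Y=\mu\coth\mu$, and
\[
\Var Y=\mu\,\frac{\rd}{\rd\mu}(\mu\coth\mu)
=\mu-\mu\,\frac{\mu-e^{-\mu}\sinh\mu}{\sinh^2\mu}\ \le\ \mu ,
\]
because $1-e^{-2\mu}\le2\mu$. Put $f(\nu)=\nu+\nu\coth(\nu/k)$. Then $R-\nu$
has mean $\delta=n-f(\nu)$ and variance at most $\nu$, so (\ref{eq.a}) gives
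\be
\label{eq.acc}
\bbE\,a(R)\ \ge\ \frac12-\frac{\delta(\delta+1)}{2\nu}.
\ee

\smallskip
\emph{Choice of $\nu$.} We have $f'=1+(\Var Y)/\mu\in[1,2]$, while
$f(0^+)=k\le n-1$ and $f(n)\ge2n$. Evaluate $f$ to within $0.05$, and find by
bisection two consecutive integers in $[0,n]$ whose computed values enclose
$n+\frac12$. This takes time $(\ln n)^{\cO(1)}$. The two values differ by at
most $2.1$, so the closer one gives an integer $\nu$ with
$|\delta+\frac12|\le1.1$. This excludes $\nu=0$. It also gives
$\delta(\delta+1)\le0.96$, so by (\ref{eq.acc}) the average number of rounds
is at most $50$.

\smallskip
\emph{Cost.} We draw $Y$ by standard rejection \cite{Dev}. For rational
$x\le\frac12$, draw $J\ge0$ with probability $2^{-J-1}$, and keep it if $J$
coins of biases $2x/1,\ldots,2x/J$ all succeed. The value $J=0$ is always
kept, and the kept value is Poisson of parameter $x$.

If $\mu\ge\frac12$, add $\lceil2\mu\rceil$ such variables with
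$x=\mu/\lceil2\mu\rceil$, and repeat until the sum is odd. This happens with
probability $(1-e^{-2\mu})/2>\frac14$. If $\mu<\frac12$, take $x=\mu$, omit
the first coin, and keep only odd $J$; now $J=1$ is always kept. In both cases
$Y$ costs $\cO(1+\mu)$ elementary operations on average.

So step 1 costs $\cO(k+\nu)=\cO(n)$ operations. Step 2 tosses at most $n$
coins, one for each factor of $a(R)$. Step 3 is a Fisher--Yates shuffle. The
rounds are independent and identically distributed, so the average total is
$\cO(n)$ elementary operations.
\end{proof}

Since $\stisk nk\ge k^{n-k}$, the order $n\ln n$ is optimal when $k/n$ stays
away from $0$ and $1$.

\subsection{Minimal automata}

Fix an alphabet $\Sigma$ with $q\ge2$ letters. Automata are complete and
deterministic, and are counted up to isomorphism. We use the same two
enumerative results as \cite{BS13}. First, there are
$\Theta\big(n2^n\stisk{qn}{n}\big)$ accessible automata with $n$ states
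\cite{BN}. Second, the proportion of minimal ones among them has a positive
limit \cite{BDS}.

\begin{corollary}
\label{cor.aut}
Minimal automata with $n$ states can be sampled uniformly with average bit
complexity $\cO(n\ln n)$.
\end{corollary}

\begin{proof}
Draw a uniform surjection from $\{*\}\cup([n]\times\Sigma)$ onto $[n]$, and
read it as an initial state and a transition table. Choose the final states by
fair bits. Repeat until the automaton is accessible and minimal. Every
accessible automaton arises from exactly $n!$ of these labelled objects, so
the output is uniform.

A given element is a singleton in at most a fraction $n/(qn+1)\le\frac12$ of
the partitions of $[qn+1]$ into $n$ blocks. Hence
$\stisk{qn+1}{n}\le2n\stisk{qn}{n}$, and by the two results above a round
succeeds with probability bounded below. Accessibility is tested by a graph
search. Minimality is tested in $\cO(n)$ elementary operations on average in
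Appendix~\ref{app.min}.\footnote{The cost of this test is not discussed in
\cite{BS13}. Hopcroft's algorithm alone would give bit complexity
$\cO(n\ln^2n)$.}
\end{proof}

\section{Recursive method with oracles}
\label{sec.orac}

We turn to the general theory. From now on $N$ is the initial size, and $M$ is
the sum of the current parameters $\bn$. The total weights $Z_\bn$ of the
families $\cX_\bn$ satisfy
\be
\label{eq.rec}
Z_\bn=\sum_{j=1}^{r}c_j(\bn)\,Z_{\bn-\bv_j},
\qquad c_j(\bn)\ge0,\quad \bv_j\in\bbN^d\smallsetminus\{\bm0\},
\ee
with $r$ fixed. Vanishing terms are omitted, and the remaining $\bn-\bv_j$ are
the \emph{successors} of $\bn$. Define the thresholds
\[
\xi_j=Z_\bn^{-1}\sum_{i\le j}c_i(\bn)\,Z_{\bn-\bv_i}.
\]
The recursive method draws $x$ uniformly in $[0,1)$ and finds the $j$ with
$\xi_{j-1}\le x<\xi_j$. It then samples from $\cX_{\bn-\bv_j}$ and grows the
result into an element of $\cX_\bn$. The recursion stops on a set of
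\emph{easy} parameters, for which another sampler is available. Following
\cite{BS13}, we write $T_{\rm intr}(N)$ for the cost of the growth steps, and
we include in it the call to this other sampler. What remains to be bounded is
the cost of at most $N$ branchings.

Suppose that, for a constant $K$ and each level $s\ge1$, an \emph{oracle}
returns the thresholds to within $K4^{-s}$ at cost $C_s$. For $s=1,2,\ldots$,
call the oracle and reveal the first $2s$ binary digits of $x$. Stop as soon
as the truncated $x$ is farther than $(K+1)4^{-s}$ from every returned value;
the index $j$ is then certain. If we do not stop at level $s$, then $x$ lies
within $2(K+1)4^{-s}$ of a true threshold, which has probability
$\cO(4^{-s})$. This proves the following.

\begin{proposition}
\label{prop.orac}
The branching is exact, and its average cost is
$\cO\big(\sum_{s\ge1}4^{-s}(C_s+s)\big)$.
\end{proposition}

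This count is not new, and it also gives the conditional bounds of
\cite[Prop.~3.1]{BS13}.\footnote{In the notation of that statement, $k$
thresholds are enclosed in intervals of width $\cO(1/M)$, at cost
$Q_1(\ln M)^{q_1}$, and a random bit costs $R$. The first $i-1$ digits of $x$
match those of a given endpoint with probability $2^{1-i}$, so at most
$1+2k\le3k$ digits are read on average. The finer intervals have
polylogarithmic cost and are needed with probability $\cO(1/M)$. The exact
step contributes $\cO(M^{\gamma+1-s_{\rm Max}})=o(1)$. The total is
$T_{\rm intr}+(3kR+Q_1(\ln N)^{q_1})N+o(N)$. If the $i$-th digits of the
endpoints cost $Hi^he^{\eta i}$ with $\eta<\ln2$, then $Q_1(\ln N)^{q_1}$ can
be replaced by the constant $kH\sum_i2^{2-i}i^he^{\eta i}$.} The difficulty
lies in building the oracles.

\section{Construction of the oracles}
\label{sec.constr}

Suppose that $Z_\bn$ is a contour integral of $F_\bn(u)\,\rd u/2\pi i$, with
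$F_\bn=A_\bn e^{S_\bn}$. Explicit prefactors such as factorials can be
absorbed in the $c_j$'s. Let $\Lambda=\Lambda_\bn$ be the large parameter of
this integral, with $M^\alpha\le\Lambda\le M^{1/\alpha}$ for some fixed
$\alpha>0$; the basic case is $\Lambda=M$. We assume the following, with
$c>0$ and all other constants uniform over the non-easy parameters and their
successors.
\begin{itemize}
\item[(S1)] \emph{Saddle point.} At some real point $u_\bn$ we have
$S_\bn'=0$, $S_\bn''\ge c\Lambda$ and $|A_\bn|\ge c$. On the disc
$|u-u_\bn|\le c$, the functions $A_\bn$ and $S_\bn$ are analytic, real for
real $u$, and satisfy $A_\bn=\cO(1)$ and $S_\bn-S_\bn(u_\bn)=\cO(\Lambda)$.
\item[(S2)] \emph{Tails.} For each small enough $\eta>0$ there is $c_\eta>0$
such that
\[
Z_\bn=\frac1{2\pi}\int_{-\eta}^{\eta}F_\bn(u_\bn+iy)\,\rd y
+\cO\big(e^{S_\bn(u_\bn)-c_\eta\Lambda}\big).
\]
\item[(S3)] \emph{Slow motion.} For a successor $\bn'$ of $\bn$, we have
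$\Lambda_{\bn'}\sim\Lambda_\bn$ and $u_{\bn'}-u_\bn=o(\Lambda^{-1/2})$. The
initial saddle point is known to within $\Lambda^{-1/2}$.
\item[(S4)] \emph{Evaluation.} The quantities $c_j$, $\Lambda$, $A_\bn$,
$S_\bn$ and $S'_\bn$ can be evaluated to $\cO(\ln M)$ digits.
\end{itemize}
An \emph{arithmetic operation} is one such evaluation, or a field operation,
square root or exponential at the same precision. We may assume that $M$
exceeds any given constant, since the ordinary recursive step has bounded cost
below it.

\subsection{The midpoint rule}

\begin{lemma}
\label{lem.mid}
Let $\rho$ be real, with $|\rho-u_\bn|\le3\Lambda^{-1/2}$. Let $s$ be an
integer with $1\le s\le\Lambda^{1/3}$, and put $h=2^{-s}\Lambda^{-1/2}$. Then
\be
\label{eq.mid}
\frac h{2\pi}\sum_{-s2^s\le\ell<s2^s}
F_\bn\big(\rho+i(\ell+\tfrac12)h\big)=Z_\bn\,\big(1+\cO(4^{-s})\big).
\ee
\end{lemma}

\begin{proof}
Put $g(w)=e^{-S_\bn(u_\bn)}F_\bn(u_\bn+iw/\sqrt\Lambda)$ and
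$\sigma=S_\bn''(u_\bn)/\Lambda$. By (S1) and Cauchy's estimates,
$c\le\sigma=\cO(1)$ and, for $|w|\le c\sqrt\Lambda/2$,
\be
\label{eq.taylor}
g(w)=\Big(A_\bn(u_\bn)+\cO\big(|w|/\sqrt\Lambda\big)\Big)
\exp\Big(-\frac{\sigma w^2}2+\cO\big(|w|^3/\sqrt\Lambda\big)\Big).
\ee
Fix $\eta$ small enough. For $|t|\le\eta\sqrt\Lambda$ and $|\tau|\le4$, the
cubic term is dominated by the quadratic one up to $\cO(1)$, so
\be
\label{eq.gauss}
g(t+i\tau)=\cO(e^{-ct^2/4}).
\ee
Cauchy's estimate on unit discs then gives $g''(t+i\tau)=\cO(e^{-ct^2/8})$ for
$|t|\le s$ and $|\tau|\le3$.

Let $I=2\pi\sqrt\Lambda\,e^{-S_\bn(u_\bn)}Z_\bn$. By (S2), $I$ is the integral
of $g$ over $|t|\le\eta\sqrt\Lambda$, up to an error
$\cO(\sqrt\Lambda\,e^{-c_\eta\Lambda})=\cO(4^{-s})$. Integrating
(\ref{eq.taylor}) gives
$I=A_\bn(u_\bn)\sqrt{2\pi/\sigma}+\cO(\Lambda^{-1/2})$. So $|I|$ is bounded
below, and it suffices to approximate $I$ to within $\cO(4^{-s})$.

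Cut the integral down to $[-s,s]$, and shift this segment by $i\tau$, where
$\tau=(u_\bn-\rho)\sqrt\Lambda$. By (\ref{eq.gauss}), the discarded tails and
the two short sides of the rectangle contribute
$\cO(e^{-cs^2/4})=\cO(4^{-s})$. Now apply the midpoint rule with cells of
length $2^{-s}$. The error on one cell is at most $2^{-3s}\max|g''|$, and by
the Gaussian bound on $g''$ these errors sum to $\cO(4^{-s})$. The resulting
midpoint sum is $2\pi\sqrt\Lambda\,e^{-S_\bn(u_\bn)}$ times the left side of
(\ref{eq.mid}).
\end{proof}

\subsection{Following the saddle point}
\label{sec.follow}

The lemma needs only a rough value of $u_\bn$. We maintain a point $\rho$ with
$|\rho-u_\bn|\le2\Lambda_\bn^{-1/2}$. For a successor $\bn'$, put
$\delta=\Lambda_{\bn'}^{-1/2}$. By (S3), $|\rho-u_{\bn'}|\le\frac52\delta$, so
the same $\rho$ serves in the lemma for $\bn$ and for all its successors.

Once $\bn'$ is chosen, evaluate $S'_{\bn'}(\rho)$ to within $1$, and move
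$\rho$ by $\delta$ in the direction opposite to the computed sign. If
$|\rho-u_{\bn'}|\ge\delta/2$, then (S1) gives
$|S'_{\bn'}(\rho)|\ge c/(4\delta)>1$, so the move is towards $u_{\bn'}$.
Whether or not this is the case, the new point is within $\frac32\delta$ of
$u_{\bn'}$. This restores the invariant, with room for rounding, in $\cO(1)$
arithmetic operations.

\section{Summary of conditions, and the general theorem}

The conditions that we need are these.
\begin{enumerate}
\item A recurrence (\ref{eq.rec}) that translates into a construction, and a
sampler for the easy parameters.
\item An ordinary recursive step of polynomial cost: for some $\gamma>0$, the
thresholds can be computed to $b$ digits in $\cO((Mb)^\gamma)$ bit operations.
\item A saddle-point integral satisfying (S1)--(S4).
\end{enumerate}

\begin{theorem}
\label{thm.gen}
Under these conditions, $\cX_\bn$ can be sampled exactly, without
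preprocessing, at average cost $T_{\rm intr}(N)$ plus $\cO(N)$ arithmetic
operations. If an arithmetic operation has bit cost $\cO((\ln N)^\kappa)$,
with $\kappa\ge1$, the average bit complexity is
$T_{\rm intr}(N)+\cO(N(\ln N)^\kappa)$.
\end{theorem}

\begin{proof}
Let $s_0=\lceil\gamma\log_2M\rceil$, which is $o(\Lambda^{1/3})$. For
$s\le s_0$, the oracle applies Lemma~\ref{lem.mid} to $\bn$ and to its
successors, with $\rho$ as in Section~\ref{sec.follow}. This gives the
thresholds to within $K4^{-s}$, where $K$ depends only on the constants of the
hypotheses. (At the first few levels, where $K4^{-s}\ge1$, any answer in
$[0,1]$ will do.) Since $4^s$ is polynomial in $M$, working with $\cO(\ln M)$
digits makes rounding errors negligible. Thus $C_s=\cO(s2^s)$ arithmetic
operations. For $s>s_0$, the oracle computes $2s$ digits by the ordinary step.

By Proposition~\ref{prop.orac}, and since $M^\gamma\le2^{s_0}$, the average
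cost of a branching is of order
\[
\sum_{s\le s_0}4^{-s}\,s2^s+\sum_{s>s_0}4^{-s}\big((Ms)^\gamma+s\big)
\ \le\ \sum_{s\ge1}2^{-s}(s+s^\gamma)=\cO(1).
\]
There are at most $N$ branchings.
\end{proof}

Let us compare these conditions with the five of \cite[Sec.~5]{BS13}, which
are stated there informally, with uniformity implicit in the constants.
\begin{itemize}
\item Their first three are our conditions 1 and 2.
\item Their fourth, read with the standing assumptions of
\cite[Sec.~4.3]{BS13}, supplies the saddle point and the tail bound. The lower
bound on the amplitude is what allows one Gaussian estimate to be divided by
another. Their central arc is curved, but Cauchy's theorem straightens it into
the segment of (S2).
\item Their fifth asks that $S_\bn=\sum_jn_jS_j$, with a sign-decomposition of
each $S_j$. We use only the resulting bound $\cO(\Lambda)$ in (S1). In
particular, the sums of logarithms of \cite[App.~B]{BS13} need no separate
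argument, beyond their evaluation.
\item Condition (S3) weakens the assumptions of \cite[Sec.~4.4]{BS13}, namely
a motion of order $1/M$ and an initial precision of order $N^{-2}$. The
evaluations in (S4) are of the kind needed there for the first-level bounds.
\end{itemize}

\appendix

\section{Testing minimality in linear average time}
\label{app.min}

Consider the random automaton drawn in one round of Corollary~\ref{cor.aut}.
We decide whether it has two equivalent states with $\cO(n)$ elementary
operations on average. The test combines the main obstruction to minimality
found in \cite{BDS} with an exploration in the spirit of \cite{Dav}.

Fix a letter $a$ and put $L=\lceil6\log_2n\rceil$. The \emph{signature} of a
state $s$ records which of the states $s\cdot ua^i$ are final, for $|u|\le2$
and $0\le i\le L$. Equivalent states have equal signatures. The bits for
$s\cdot a^i$, $0\le i\le L$, are obtained by a shift from those for
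$s\cdot a$. On each cycle of the letter $a$, one such string is obtained by
reading the cycle once and repeating it periodically. So all signatures are
computed, and radix-sorted, in $\cO(n)$ operations.

If the signatures are distinct, no two states are equivalent. If two states
have the same finality and the same successors, which another radix sort
detects, they are equivalent. In the remaining case we run Hopcroft's
algorithm \cite{Hop}, which takes $\cO(n\ln n)$ operations in the worst case.
By the next lemma and a union bound, this case has probability $\cO(L^6/n)$,
so its average cost is negligible.

\begin{lemma}
Two given states $s\ne t$ have equal signatures, without having the same
successors, with probability $\cO(L^6/n^3)$.
\end{lemma}

\begin{proof}
We reveal $\cO(L)$ transitions, one at a time. A \emph{collision} is a
revealed transition that ends at $s$, at $t$, or at the end of an earlier one.
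After $r$ transitions, the next one ends at any given state with probability
at most $1/(n-r)$. Indeed, the states not yet hit are equally likely. A state
already hit is no more likely than these, because redirecting the transition
away from it preserves surjectivity. So three or more collisions occur with
probability $\cO(L^6/n^3)$.

Assume that at most two occur, and that $s$ and $t$ do not have the same
successors. First reveal the transitions leaving $s$ and $t$, and let $j$ be
the number of collisions among them.

Suppose $j\le1$. At least $2-j$ letters $c$ have no collision. For each of
these, and each letter $e$, follow the word $ea^L$ from $s\cdot c$ and from
$t\cdot c$, abandoning the attempt at its first collision. There are at least
$2(2-j)$ attempts, and at most $2-j$ are abandoned. So for some $u=ce$ the
states $s\cdot ua^i$ and $t\cdot ua^i$, $1\le i\le L$, are all distinct.

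Suppose $j=2$. There is a letter $u$ such that $s\cdot u\ne t\cdot u$ and one
of these two states, say $s\cdot u$, is outside $\{s,t\}$. Indeed, if a letter
sends $s,t$ into $\{s,t\}$, it accounts for both collisions, and any other
letter will do. Follow $a^L$ from $s\cdot u$, and then from $t\cdot u$. There
is no further collision, so the states $s\cdot ua^i$, $1\le i\le L$, are
distinct, and each is entered by only one revealed transition. By induction on
$i$, it follows that $t\cdot ua^i\ne s\cdot ua^i$.

In both cases the pairs $\{s\cdot ua^i,t\cdot ua^i\}$ are the edges of a
loopless graph with at least $L$ non-isolated vertices. This graph contains a
forest with at least $L/2$ edges. The final states are chosen independently of
the transitions, so finality agrees along all these edges with probability at
most $2^{-L/2}\le n^{-3}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} R.~Arratia and S.~DeSalvo, Probabilistic divide-and-conquer: a
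new exact simulation method, with integer partitions as an example,
\emph{Combin.\ Probab.\ Comput.} 25 (2016), 324--351.

\bibitem{BDS} F.~Bassino, J.~David and A.~Sportiello, Asymptotic enumeration
of minimal automata, \emph{STACS 2012}; arXiv:1109.5683.

\bibitem{BN} F.~Bassino and C.~Nicaud, Enumeration and random generation of
accessible automata, \emph{Theoret.\ Comput.\ Sci.} 381 (2007), 86--104.

\bibitem{BS13} F.~Bassino and A.~Sportiello, Linear-time generation of
specifiable combinatorial structures: general theory and first examples,
arXiv:1307.1728 (2013).

\bibitem{BS18} F.~Bassino and A.~Sportiello, Linear-time exact sampling of
sum-constrained random variables, \emph{GASCom 2018}.

\bibitem{BD} O.~Bodini and F.~Durand, Entropic sampling of exact-size
context-free trees in linear time, arXiv:2612.02661 (2026).

\bibitem{Bor} F.~Bornemann, Accuracy and stability of computing high-order
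derivatives of analytic functions by Cauchy integrals, \emph{Found.\ Comput.\
Math.} 11 (2011), 1--63.

\bibitem{CR} A.~Carayol and P.~Rotondo, Efficient sampling of the unlabeled
structure of uniform random mappings and surjections, arXiv:2605.24068 (2026).

\bibitem{Dav} J.~David, Average complexity of Moore's and Hopcroft's
algorithms, \emph{Theoret.\ Comput.\ Sci.} 417 (2012), 50--65.

\bibitem{DZ} A.~Denise and P.~Zimmermann, Uniform random generation of
decomposable structures using floating-point arithmetic, \emph{Theoret.\
Comput.\ Sci.} 218 (1999), 233--248.

\bibitem{Dev} L.~Devroye, \emph{Non-Uniform Random Variate Generation},
Springer, 1986.

\bibitem{DFLS} P.~Duchon, P.~Flajolet, G.~Louchard and G.~Schaeffer, Boltzmann
samplers for the random generation of combinatorial structures,
\emph{Combin.\ Probab.\ Comput.} 13 (2004), 577--625.

\bibitem{FZV} P.~Flajolet, P.~Zimmermann and B.~Van Cutsem, A calculus for the
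random generation of labelled combinatorial structures, \emph{Theoret.\
Comput.\ Sci.} 132 (1994), 1--35.

\bibitem{Hop} J.~Hopcroft, An $n\log n$ algorithm for minimizing states in a
finite automaton, in \emph{Theory of Machines and Computations}, Academic
Press, 1971, 189--196.

\bibitem{KY} D.~E.~Knuth and A.~C.~Yao, The complexity of nonuniform random
number generation, in \emph{Algorithms and Complexity}, Academic Press, 1976,
357--428.

\bibitem{NW} A.~Nijenhuis and H.~S.~Wilf, \emph{Combinatorial Algorithms},
2nd ed., Academic Press, 1978.

\bibitem{Rio} J.~Riordan, \emph{Combinatorial Identities}, Wiley, 1968.

\bibitem{Spo} A.~Sportiello, Boltzmann sampling of irreducible context-free
structures in linear time, arXiv:2105.12881 (2021).

\end{thebibliography}

\end{document}
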